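\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ann}{\operatorname{ann}}

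\begin{document}

\title{Indecomposable 2-Calabi--Yau algebras\\ with a rank function are prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a structure theorem for finitely generated twisted 2-Calabi--Yau algebras over any field, with no grading and no noetherian hypothesis. We assume only that the nonzero finitely generated projective modules can be given positive integer ranks, additively and compatibly with the twist. The algebra then embeds in a matrix ring over a skew field and is a finite product of prime algebras. Each factor is noetherian or contains a free algebra on two generators. In particular, a primeness conjecture of Reyes and Rogalski holds for all locally finite graded algebras of dimension two. Also, a stably finite 2-Calabi--Yau algebra whose projective modules are stably free is a domain with a universal skew field of fractions. Finally, we show that the hypothesis on ranks cannot be dropped: inverting one element of a deformed preprojective algebra gives an indecomposable 2-Calabi--Yau algebra that is not prime.
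\end{abstract}

\tableofcontents

\section{Introduction}

Calabi--Yau algebras of dimension two are the non-commutative counterparts of both symplectic affine surfaces and closed oriented surfaces. They include the first Weyl algebra, quantum 2-tori, group algebras of surface groups, and the preprojective algebras of connected non-Dynkin quivers together with their deformations \cite{CBK}. Most of them are far from noetherian, and many have no useful grading.

Kaplan and Schedler \cite{KS} added to this list the multiplicative preprojective algebras of connected quivers containing a cycle. They derived the local structure of the associated moduli spaces from the Calabi--Yau property alone. Their proof that these algebras are prime, by contrast, is a computation in an explicit basis. (A ring $A$ is \emph{prime} if $aAb=0$ forces $a=0$ or $b=0$.) It is natural to ask how much of the ring theory of a 2-Calabi--Yau algebra already follows from its homological algebra. Reyes and Rogalski, working with graded algebras, made the following prediction.

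\begin{conj}[\cite{RR2}]\label{conj}
An indecomposable twisted Calabi--Yau algebra is prime.
\end{conj}

This paper treats dimension two, graded or not. A \emph{rank function} on a 2-Calabi--Yau algebra assigns a positive integer to each nonzero finitely generated projective module, additively on direct sums. In the twisted case we also require it to be invariant under the Nakayama functor; see Definition \ref{def:rank}. Our main result is:

\begin{thm}\label{thm:main}
Let $A$ be a finitely generated twisted 2-Calabi--Yau algebra over a field. If $A$ has a rank function, then:
\begin{enumerate}
\item $A$ embeds in a simple Artinian ring;
\item $A$ is a finite direct product of prime algebras;
\item each of these factors is left and right noetherian, or contains a free algebra on two generators.
\end{enumerate}
Statements (2) and (3) also hold if, instead of having a rank function, $A$ satisfies the ascending chain condition on left and on right annihilators.
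\end{thm}

The three parts are Theorems \ref{thm:embed}, \ref{thm:prime} and \ref{thm:tits}. For an untwisted algebra, (1) is equivalent to the existence of a rank function (Example \ref{ex:rank}). Without any hypothesis, all three conclusions can fail, and so does the ungraded form of Conjecture \ref{conj}:

\begin{thm}\label{thm:example}
There is a finitely presented indecomposable 2-Calabi--Yau algebra over $\bC$ that is not prime. It is not noetherian, contains no free algebra on two generators, and embeds in no Artinian ring.
\end{thm}

We describe the consequences, and the earlier work, under four headings.

\medskip\noindent\textbf{(I) Graded algebras: the conjecture of Reyes and Rogalski}\\
Zhang \cite{Zhang} showed that connected graded regular algebras of dimension two are domains. Baer, Geigle and Lenzing \cite{BGL} showed that tame preprojective algebras are prime. Reyes and Rogalski \cite{RR2} proved Conjecture \ref{conj} for Koszul algebras $kQ/I$ of dimension two in which at least two arrows leave every vertex. A locally finite graded algebra always has a rank function (Example \ref{ex:rank}), so we obtain the whole graded case.

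\begin{cor}\label{cor:graded}
Every indecomposable locally finite $\bN$-graded twisted 2-Calabi--Yau algebra is prime and embeds in a matrix ring over a skew field.
\end{cor}

There is no restriction here on the quiver, the degrees of the generators, the degree zero part, or the growth.

\medskip\noindent\textbf{(II) Skew fields: zero divisors and fractions}\\
Schofield \cite{Schofield} constructed simple Artinian rings from rank functions on the projective modules of a hereditary algebra. Theorem \ref{thm:main}(1) is a counterpart in dimension two. The following special case is proved in Section \ref{s:embed}.

\begin{cor}\label{cor:domain}
Let $A$ be a finitely generated twisted 2-Calabi--Yau algebra. Suppose that $A$ is stably finite and that its finitely generated projective modules are stably free. Then $A$ is a domain and has a universal skew field of fractions.
\end{cor}

Results of this kind go back to Dicks and Sontag \cite{DS}. Henneke and L\'opez-\'Alvarez \cite{HL}, building on work of Jaikin-Zapirain, gave a homological criterion that covers surface groups. Their criterion starts from a given embedding in a skew field. Here the embedding, and even the absence of zero divisors, is part of the conclusion.

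\medskip\noindent\textbf{(III) Growth: the tame and wild alternative}\\
A locally finite graded twisted 2-Calabi--Yau algebra of finite Gelfand--Kirillov dimension is noetherian \cite[Theorem 6.6]{RR1}. The proof rests on Hilbert series. Theorem \ref{thm:main}(3) removes the grading, and extends to general algebras the division of non-Dynkin quivers into tame and wild ones.

\begin{cor}
Let $A$ be a finitely generated twisted 2-Calabi--Yau algebra of subexponential growth. If $A$ has a rank function, or is a domain, then $A$ is noetherian.
\end{cor}

\noindent\textbf{(IV) Localization: multiplicative preprojective algebras}\\
Kaplan and Schedler \cite[Conjecture 1.1]{KS} predict that the multiplicative preprojective algebra of a connected non-Dynkin quiver is both 2-Calabi--Yau and prime. These algebras are defined by inverting the elements $1+aa^*$. The algebra of Theorem \ref{thm:example} is obtained by inverting $\sum a^*a$ in a deformed preprojective algebra of a cycle. So primeness is not a formal consequence of the Calabi--Yau property, even for algebras built in a very similar way. Theorem \ref{thm:main} shows that, for an indecomposable 2-Calabi--Yau algebra, a rank function is enough. We do not construct rank functions on multiplicative preprojective algebras, and their conjecture is not proved here.

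\medskip
We now sketch the proof of Theorem \ref{thm:main}. The guiding fact is that a 2-Calabi--Yau algebra differs from a hereditary algebra only through its finite-dimensional modules. A rank function takes a value on each such module, by way of a projective resolution. We prove the implications
$$
\begin{array}{c}
A\text{ has a rank function}\\
\Downarrow\ \text{(Theorem \ref{thm:correct})}\\
A\text{ has a rank function that is}\leq 0\text{ on finite-dimensional modules}\\
\Downarrow\ \text{(Theorem \ref{thm:embed})}\\
A\text{ embeds in a simple Artinian ring}\\
\Downarrow\\
A\text{ has the ascending chain condition on annihilators}\\
\Downarrow\ \text{(Theorems \ref{thm:prime} and \ref{thm:tits})}\\
A\text{ is a product of prime algebras, each noetherian or with a free subalgebra.}
\end{array}
$$
The first is the most delicate. It modifies the rank function along the Ext-graph of the finite-dimensional simple modules. The modification depends on whether the Euler form is definite, semidefinite or indefinite.

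Section \ref{s:CY} collects the consequences of duality that we need. In Section \ref{s:embed} we construct the embedding, taking Theorem \ref{thm:correct} for granted. Section \ref{s:prime} proves primeness and Section \ref{s:noeth} the noetherian alternative. Theorem \ref{thm:correct} is proved in Section \ref{s:correct}, and Theorem \ref{thm:example} in Section \ref{s:example}.

\section{Twisted 2-Calabi--Yau algebras}\label{s:CY}

\subsection{Definitions}

Fix a field $k$ and write $\otimes=\otimes_k$. Algebras are nonzero, and modules are left modules unless we say otherwise. By a \emph{projective} we always mean a finitely generated projective module. We write $Y^*=\Hom_k(Y,k)$ and $Y^\vee=\Hom_A(Y,A)$. A module is called \emph{torsion-free} if it has no nonzero finite-dimensional submodule.

\begin{defn}
An algebra $A$ is \emph{twisted 2-Calabi--Yau} if it has a finite resolution $P_\bullet$ by projective bimodules, $\Ext^i_{A^e}(A,A\otimes A)=0$ for $i\neq2$, and $U:=\Ext^2_{A^e}(A,A\otimes A)$ is an invertible bimodule. It is \emph{2-Calabi--Yau} if $U\cong A$. The \emph{Nakayama functor} is the autoequivalence $\nu:=U^{-1}\otimes_A-$.
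\end{defn}

Until the end of Section \ref{s:correct}, $A$ is twisted 2-Calabi--Yau. The definition is left-right symmetric, and it passes to direct factors. We may take $P_\bullet$ of length two. Tensoring it with a module shows that $A$ has global dimension at most two, and that each finite-dimensional module has a finite resolution by projectives. In particular such modules are finitely presented. So the quotient of any module by the sum of its finite-dimensional submodules is torsion-free.

\begin{lem}\label{lem:duality}
Let $X$ be a right module, $Y$ a module, and $M$ a finite-dimensional module. Put $M^\dagger:=M^*\otimes_AU\cong(\nu M)^*$. There are natural isomorphisms
\begin{gather}
\Tor^A_{2-i}(X,Y)\cong H^i(A,\nu Y\otimes X),\label{eq:tor}\\
\Ext^i_A(M,Y)\cong\Tor^A_{2-i}(M^\dagger,Y),\qquad
\Ext^i_A(M,Y)^*\cong\Ext^{2-i}_A(Y,\nu M).\label{eq:ext}
\end{gather}
Every projective $P$ is torsion-free, and a torsion-free module containing $P$ with finite codimension equals $P$.
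\end{lem}

\begin{proof}
Van den Bergh duality \cite{VdB} identifies the Hochschild cohomology $H^i(A,W)$ with $H_{2-i}(A,U\otimes_AW)$, for every bimodule $W$. Combine this with $\Tor_i^A(X,Y)=H_i(A,Y\otimes X)$ and $\Ext^i_A(M,Y)=H^i(A,Y\otimes M^*)$ to get the first two isomorphisms. The third is the linear dual of the second. By \eqref{eq:ext}, $\Hom_A(M,P)=\Ext^1_A(M,P)=0$, which gives the last sentence.
\end{proof}

\begin{defn}\label{def:rank}
A \emph{rank function} on $A$ is a homomorphism $\rho:K_0(A)\to\bZ$ such that $\rho(\nu P)=\rho(P)>0$ for every nonzero projective $P$.
\end{defn}

A finite-dimensional module $M$ has a class $[M]\in K_0(A)$, so $\rho(M)$ is defined. It can have either sign. We also put
$$
\mu_M(P):=\dim\Hom_A(P,M),\qquad
\chi(N,M):=\mu_M([N])=\sum_i(-1)^i\dim\Ext^i_A(N,M),
$$
for $N$ finite-dimensional.

\begin{exam}\label{ex:rank}
(a) Let $A$ be $\bN$-graded and locally finite. Then $A$ is finitely generated, since $A_+/A_+^2=\Tor_1^A(A_0,A_0)$ is finite-dimensional. Let $S$ be a simple $A_0$-module. The right module $\Ext^2_A(S,A)=(\nu S)^*$ is simple, finite-dimensional and graded, so it is killed by $A_+$. Hence $\nu$ permutes the simple $A_0$-modules, and $\rho=\sum_S\mu_S$ is $\nu$-invariant. If $\rho(P)=0$ then $P=A_+P$, so $P=0$. Thus $\rho$ is a rank function, and Corollary \ref{cor:graded} follows from Theorem \ref{thm:main}.

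(b) Under the hypotheses of Corollary \ref{cor:domain}, $K_0(A)=\bZ[A]$, and every nonzero projective has positive class. An automorphism of $\bZ$ that preserves positivity is trivial. So $[A]\mapsto1$ is a rank function.

(c) If $A$ is 2-Calabi--Yau and is a subring of a left Artinian ring $R$, then the length of $R\otimes_AP$ is a rank function.
\end{exam}

\subsection{A finiteness lemma}

From here to the end of Section \ref{s:correct}, we assume that $A$ is generated as an algebra by finitely many elements $a_1,\dots,a_g$. For a module $C$, a right module $X$ and $z\in C\otimes X$, write $[a,z]=az-za$.

The next lemma is a linear version of a fact about infinite, connected, locally finite graphs: a finite set of vertices encloses only finitely many others.

\begin{lem}\label{lem:fill}
Let $C$ be a module and $V\subseteq C$ a finite-dimensional subspace. There is a finite-dimensional subspace $\widehat V\subseteq C$ with the following property. If $X$ is a torsion-free right module, $z\in C\otimes X$, and $[a_i,z]\in V\otimes X$ for all $i$, then $z\in\widehat V\otimes X$.
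\end{lem}

\begin{proof}
For each such pair $(X,z)$, let $W_z\subseteq C$ be the smallest subspace with $z\in W_z\otimes X$. It is finite-dimensional, and $a_iz=za_i+[a_i,z]$ gives $a_iW_z\subseteq W_z+V$. Let $W$ be the sum of all the $W_z$. Write $V=V_0\oplus V_1$ with $V_0=V\cap W$, and let $\widehat V$ be a sum of finitely many $W_z$ that contains $V_0$.

Let $b_i:W\to W$ be $a_i$ followed by the projection $W\oplus V_1\to W$. Then $b_iW_z\subseteq W_z+V_0$, so $b_i$ preserves $\widehat V$. Given $(X,z)$, the image $\bar z$ of $z$ in $(W/\widehat V)\otimes X$ satisfies $b_i\bar z=\bar za_i$. So the smallest subspace $X'\subseteq X$ with $\bar z\in(W/\widehat V)\otimes X'$ is stable under every $a_i$. It is a finite-dimensional submodule, hence zero. Thus $\bar z=0$.
\end{proof}

A first consequence is coherence. For graded results of this kind, see \cite{Pio,Min}.

\begin{lem}\label{lem:coherent}
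The kernel of a map between projectives is a projective.
\end{lem}

\begin{proof}
As the global dimension is at most two, only finite generation is in question. By Chase's theorem \cite{Chase}, it suffices to show that each product $A^I$ is a flat right module. By \eqref{eq:tor}, we must show that each derivation $\delta:A\to C\otimes A^I$ is inner, for every module $C$.

Choose a finite-dimensional $V$ with $\delta(a_i)\in V\otimes A^I$ for all $i$. Since $A$ is flat, each component $\delta_j:A\to C\otimes A$ has the form $[-,z_j]$. By Lemma \ref{lem:fill}, all the $z_j$ lie in $\widehat V\otimes A$. They therefore define an element $z\in\widehat V\otimes A^I$. The map $C\otimes A^I\to(C\otimes A)^I$ is injective, so $\delta=[-,z]$.
\end{proof}

\begin{lem}\label{lem:hull}
Let $Y$ be a finitely generated submodule of a projective. Then $\Ext^1_A(Y,A)$ is finite-dimensional, $Y^\vee$ and $Y^{\vee\vee}$ are projectives, and $Y\to Y^{\vee\vee}$ is injective with finite-dimensional cokernel.
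\end{lem}

\begin{proof}
Let $Y\subseteq P'$, and put $C=P'/Y$ and $M=\Ext^1_A(Y,A)$. Lemma \ref{lem:coherent} gives a resolution $0\to L\to P\to Y\to0$ by projectives, so $M=\coker(P^\vee\to L^\vee)$. For each right module $X$,
$$
\Hom_{A}(M,X)=\ker(X\otimes_AL\to X\otimes_AP)=\Tor_2^A(X,C)\cong H^0(A,\nu C\otimes X).
$$
An element of $\nu C\otimes M$ that commutes with $A$ lies in $\nu C\otimes M'$ for a finite-dimensional submodule $M'\subseteq M$. So the identity of $M$ factors through such an $M'$, and $M$ is finite-dimensional.

By the right-hand version of Lemma \ref{lem:coherent}, the sequence $0\to Y^\vee\to P^\vee\to L^\vee\to M\to0$ is a resolution by projectives. By the right-hand version of \eqref{eq:ext}, its dual is an exact sequence
$$
0\to L\to P\to Y^{\vee\vee}\to\Ext^2_A(M,A)\to0
$$
whose last term is finite-dimensional.
\end{proof}

\section{Embedding in a simple Artinian ring}\label{s:embed}

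We need a rank function with one further property.

\begin{thm}\label{thm:correct}
If $A$ has a rank function, then it has a rank function $\sigma$ with $\sigma(M)\leq0$ for every finite-dimensional module $M$.
\end{thm}

We postpone the proof to Section \ref{s:correct}, which uses only Section \ref{s:CY}.

\begin{rem}
The obvious rank function need not have this property. For a non-Dynkin preprojective algebra, give each vertex projective rank one. The simple module at a vertex of valence $v$ then has rank $2-v$, which is positive at a leaf. Leaves are exactly what the hypothesis of \cite{RR2} excludes.
\end{rem}

Fix $\sigma$ as in Theorem \ref{thm:correct}. Following \cite{DS,Schofield}, define the \emph{inner rank} of a map $\alpha$ between projectives by
$$
\rk\alpha:=\min\{\sigma(Q)\mid\alpha\text{ factors through the projective }Q\}.
$$

\begin{lem}\label{lem:nullity}
If $\alpha:P'\to P$ and $\beta:P\to P''$ are maps of projectives with $\beta\alpha=0$, then $\rk\alpha+\rk\beta\leq\sigma(P)$.
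\end{lem}

\begin{proof}
Put $L=\ker\beta$ and $Q=(P/L)^{\vee\vee}$. By Lemmas \ref{lem:coherent} and \ref{lem:hull} these are projectives, and there is an exact sequence $0\to L\to P\to Q\to M\to0$ with $M$ finite-dimensional. Now $\alpha$ factors through $L$, $\beta$ factors through $Q$, and $\sigma(L)+\sigma(Q)=\sigma(P)+\sigma(M)\leq\sigma(P)$.
\end{proof}

A \emph{Sylvester rank function} on a ring $R$ is a nonnegative real function $r$ on maps between projectives such that
$$
r(1_R)=1,\quad r(\beta\alpha)\leq\min(r(\alpha),r(\beta)),\quad
r\begin{pmatrix}\alpha&\gamma\\0&\beta\end{pmatrix}\geq r(\alpha)+r(\beta),
$$
with equality in the last condition when $\gamma=0$. We use Schofield's theorem \cite[Theorem 7.12]{Schofield}: if $R$ is an algebra over a field and $r$ takes values in $\frac1n\bZ$, then $r$ is the pullback of the normalized rank along a homomorphism from $R$ to a simple Artinian ring. If $n=1$, that ring can be taken to be a skew field \cite{Mal}.

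\begin{thm}\label{thm:embed}
If $A$ has a rank function, then $A$ embeds in a simple Artinian ring. In particular $A$ satisfies the ascending chain condition on left and on right annihilators.
\end{thm}

\begin{proof}
We check that $\rk/\sigma(A)$ is a Sylvester rank function. If $1_A$ factors through $Q$, then $A$ is a summand of $Q$, so $\rk1_A=\sigma(A)$. The second condition and the inequality $\rk(\alpha\oplus\beta)\leq\rk\alpha+\rk\beta$ are clear. Suppose that
$$
\begin{pmatrix}\alpha&\gamma\\0&\beta\end{pmatrix}=\begin{pmatrix}u_1\\u_2\end{pmatrix}\begin{pmatrix}v_1&v_2\end{pmatrix}
$$
is a factorization through $Q$. Then $u_2v_1=0$, so Lemma \ref{lem:nullity} gives $\rk\alpha+\rk\beta\leq\rk v_1+\rk u_2\leq\sigma(Q)$. This proves the third condition.

Schofield's theorem now gives a homomorphism to a simple Artinian ring. It is injective, because nonzero elements have positive inner rank. The chain conditions on annihilators pass to subrings.
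\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:domain}]
By Example \ref{ex:rank}(b), $A$ has a rank function and $K_0(A)=\bZ[A]$. So we can scale $\sigma$ to have $\sigma(A)=1$. Then $\rk$ is an integer-valued Sylvester rank function, and comes from an embedding in a skew field $D$. We may assume that $A$ generates $D$ as a skew field.

For any homomorphism from $A$ to a skew field $D'$ and any projective $Q$, the space $D'\otimes_AQ$ has dimension $\sigma(Q)$. Hence the rank of a matrix over $D'$ is at most its rank over $D$. This is the universal property of $D$.
\end{proof}

\section{Primality}\label{s:prime}

For an ideal $\fa$, write $r(\fa)=\{a\in A\mid\fa a=0\}$. We say that $\fa$ is \emph{stable} if $\fa U=U\fa$. If $\fa$ is stable, then $\nu$ and $\nu^{-1}$ preserve the modules killed by $\fa$.

\begin{prop}\label{prop:split}
Let $\fa$ be an ideal and put $B=A/\fa$. Suppose that $B$ embeds in some $A^n$ as a left module, and is torsion-free as a right module. Then:
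\begin{enumerate}
\item $\fa+r(\fa)$ has finite codimension in $A$;
\item if $\fa$ is stable, it is generated by a central idempotent.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas \ref{lem:coherent} and \ref{lem:hull}, $\fa$ is a projective left module, $M:=\Ext^1_A(B,A)$ is finite-dimensional, and
\begin{equation}\label{eq:resM}
0\to r(\fa)\to A\to\fa^\vee\to M\to0
\end{equation}
is a resolution by projective right modules.

Every map $A\to B$ kills $\fa$. Hence
$$
\fa^\vee\otimes_AB=\Hom_A(\fa,B)=\Ext^1_A(B,B)=M\otimes_AB.
$$
This is a finite-dimensional projective right $B$-module, so it is zero. Its $B$-dual $B\otimes_A\fa$ is then zero too.

Put $N=\Tor_1^A(M,B)$. Computing $N$ from the resolution $\fa\to A$ of $B$, and then from \eqref{eq:resM}, gives
\begin{equation}\label{eq:N}
N=\ker(M\otimes_A\fa\to M)\cong\End_A(M),\qquad N\cong A/(\fa+r(\fa))
\end{equation}
as vector spaces. This proves (1).

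Now suppose that $\fa$ is stable. We first show that $M=0$. Since $B\otimes_A\fa=0$, we have $B\otimes^{\mathbb L}_AB=B$, that is, $\fa\otimes_A^{\mathbb L}B=0$. Hence $\fa\otimes^{\mathbb L}_AY=0$ for every $B$-module $Y$. As $\fa$ is left projective, it follows that $\Tor_2^A(M\otimes_A\fa,Y)=0$.

The space $N$ is a right submodule of $M\otimes_A\fa$, and $\Tor_3^A=0$. So $\Tor_2^A(N,Y)=0$ as well. Moreover $N$ is a finite-dimensional right $B$-module, so by stability we may take $Y=\nu^{-1}(N^*)$. Then \eqref{eq:tor} gives
$$
0=H^0(A,N^*\otimes N)=\End_A(N).
$$
Thus $N=0$, and $M=0$ by \eqref{eq:N}.

It follows that $B$ is a projective left module, so $\fa=Ae$ for an idempotent $e$. Put $f=1-e$. Since $\fa$ is an ideal, $eAf=0$, and so $fA$ is an ideal too. It remains to prove that $fAe=0$.

Let $B'=A/fA$. We have $B'\cong eA$ as right modules and $B\cong Af$ as left modules, so $\Tor^A_*(B',B)=eAf=0$. The complex $B'\otimes_AP_\bullet\otimes_AB$ of projective $B'$-$B$-bimodules is therefore contractible, and so is its dual $\Hom_{A^e}(P_\bullet,B'\otimes B)$. By \eqref{eq:tor},
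$$
\Tor_*^A(B\otimes_AU,B')=0.
$$
By stability, $B\otimes_AU=U/U\fa$ is a projective generator of the right $B$-modules. Hence $\Tor_*^A(B,B')=0$. But $\Tor_1^A(B,B')=(Ae\cap fA)/(Ae\cdot fA)=fAe$.
\end{proof}

\begin{thm}\label{thm:prime}
If $A$ satisfies the ascending chain condition on left and on right annihilators, then $A$ is a finite direct product of prime algebras.
\end{thm}

\begin{proof}
The hypothesis excludes infinite families of orthogonal idempotents, so we may assume that $A$ is indecomposable. It also gives the descending chain condition on left annihilators. So every left annihilator is the annihilator of a finite set.

Let $\mathcal P$ be the set of ideals that are maximal among the annihilators of nonzero submodules of projectives. These annihilators are left annihilators of subsets of $A$, so $\mathcal P$ is not empty. Each $\fp=\ann Y$ in $\mathcal P$ is prime. Indeed, suppose $IJ\subseteq\fp$ and $J\not\subseteq\fp$. Then $JY\neq0$ is killed by $\fp+I$, so $I\subseteq\fp$.

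Since $\fp$ is the left annihilator of a finite set, $A/\fp$ embeds in some $A^n$. In particular it is infinite-dimensional. A nonzero right ideal of a prime ring is a faithful module, so $A/\fp$ is torsion-free on the right. Thus $\fp$ satisfies the hypotheses of Proposition \ref{prop:split}.

Let $\fa$ be the intersection of all members of $\mathcal P$. By the descending chain condition, $\fa=\fp_1\cap\dots\cap\fp_m$ for some distinct $\fp_i\in\mathcal P$. So $\fa$ satisfies the same hypotheses. The invertible bimodule $U$ induces an automorphism of the lattice of ideals, which takes $\ann Y$ to $\ann\nu Y$ and whose fixed points are the stable ideals. This automorphism permutes $\mathcal P$, so $\fa$ is stable. Proposition \ref{prop:split}(2) and indecomposability now give $\fa=0$.

Hence $A\subseteq\prod_iA/\fp_i$. For $j\neq i$ we have $\fp_i\not\subseteq\fp_j$, and therefore $r(\fp_i)\subseteq\fp_j$. So $A$ contains $\prod_i(r(\fp_i)+\fp_i)/\fp_i$, which has finite codimension in $\prod_iA/\fp_i$ by Proposition \ref{prop:split}(1). This last module is torsion-free, so it equals $A$ by Lemma \ref{lem:duality}. Thus $m=1$ and $A$ is prime.
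\end{proof}

\section{The noetherian property}\label{s:noeth}

Recall that a ring has \emph{finite left uniform dimension} if it contains no infinite direct sum of nonzero left ideals. It is \emph{left nonsingular} if no nonzero element has an essential left annihilator. Commutative domains have both properties, so in general they are far from implying the noetherian property.

\begin{prop}\label{prop:noeth}
If $A$ is left nonsingular and has finite left uniform dimension, then $A$ is left noetherian.
\end{prop}

\begin{proof}
Let $L_0\subseteq L_1\subseteq\cdots$ be finitely generated left ideals. After discarding finitely many terms, we may assume that $L_0$ is essential in every $L_j$.

Put $Q_j=L_j^{\vee\vee}$. By Lemma \ref{lem:hull} it is a projective containing $L_j$ with finite codimension, so $L_j$ is essential in it. The natural map $Q_j\to A$ is therefore injective, and we get a chain $Q_0\subseteq Q_1\subseteq\dots\subseteq A$ with $Q_0$ essential in each term. It suffices to show that this chain stops. By nonsingularity the restriction maps $Q_j^\vee\to Q_0^\vee$ are injective, and we regard them as inclusions.

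Put $X_j=\coker(A\to Q_j^\vee)$, $C_j=\nu(A/Q_j)$ and $C=\varinjlim C_j$. For each right module $X$ we have isomorphisms
\begin{equation}\label{eq:chain}
\Hom_A(X_j,X)=\Tor_1^A(X,A/Q_j)\cong H^1(A,C_j\otimes X),
\end{equation}
natural in $X$ and $j$.

We claim that there is an index $m$ with the following property. For every torsion-free $X$, a class in $H^1(A,C_0\otimes X)$ that vanishes in $H^1(A,C\otimes X)$ already vanishes in $H^1(A,C_m\otimes X)$.

To see this, represent the identity of $X_0$ by a derivation $\delta_0:A\to C_0\otimes X_0$. Choose a finite-dimensional $V\subseteq C_0$ with $\delta_0(a_i)\in V\otimes X_0$ for all $i$. By naturality, each class in $H^1(A,C_0\otimes X)$ is represented by a derivation $\delta$ with $\delta(a_i)\in V\otimes X$. Apply Lemma \ref{lem:fill} to the image of $V$ in $C$, and lift the resulting subspace to a finite-dimensional $V'\subseteq C_0$.

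Suppose that $X$ is torsion-free and that $\delta$ becomes inner in $C\otimes X$. Then there is $z\in V'\otimes X$ such that every $\delta(a_i)-[a_i,z]$ lies in $K\otimes X$, where
$$
K=\Big(V+V'+\sum_ia_iV'\Big)\cap\ker(C_0\to C).
$$
The space $K$ is finite-dimensional and does not depend on $X$ or $\delta$. Any $m$ such that $K$ maps to zero in $C_m$ proves the claim.

Now let $j\geq m$, and let $X$ be the largest torsion-free quotient of $Q_0^\vee/Q_j^\vee$. The projection $X_0\to X$ vanishes on $X_j$. By \eqref{eq:chain} and the claim, it vanishes on $X_m$. So the finitely generated module $Q_m^\vee/Q_j^\vee$ is a sum of finite-dimensional modules, and hence is finite-dimensional. Lemma \ref{lem:duality} gives $Q_m^\vee=Q_j^\vee$, so $Q_m=Q_j$.
\end{proof}

The remaining step is general ring theory, along the lines of Jategaonkar \cite{Jat} and Irving--Small \cite{IS}.

\begin{thm}\label{thm:tits}
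Suppose that $A$ is prime and satisfies the ascending chain condition on left and on right annihilators. Then $A$ is left and right noetherian, or contains a free algebra on two generators.
\end{thm}

\begin{proof}
By symmetry we may suppose that $A$ is not left noetherian. A semiprime ring with the ascending chain condition on left annihilators is left nonsingular \cite[\S7]{Lam}. So by Proposition \ref{prop:noeth}, $A$ contains an infinite direct sum of nonzero left ideals.

Choose $x\neq0$ whose left annihilator is maximal, and put $Y=Ax$. By primeness, each nonzero left ideal $L$ has an element $l$ with $xl\neq0$. By maximality, right multiplication by $l$ embeds $Y$ in $L$. Also $Y$ is faithful, so some finite subset of $Y$ has zero left annihilator. Thus $A$ embeds in some $Y^n$.

It follows that $A^2$ embeds in a proper left ideal of $A$. So there are $a,b\in A$ with zero left annihilators such that $Aa\cap Ab=0$ and $Aa+Ab\neq A$. Suppose that $a$ and $b$ satisfy a nontrivial relation, and take one of least degree:
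$$
c+u(a,b)\,a+v(a,b)\,b=0,\qquad c\in k.
$$
Then $c=0$, since $Aa+Ab\neq A$. Hence $u(a,b)=v(a,b)=0$. One of these is a nontrivial relation of smaller degree, a contradiction.
\end{proof}

\section{Correcting a rank function}\label{s:correct}

In this section we prove Theorem \ref{thm:correct}. All simple modules considered are finite-dimensional. A positive rational multiple of a rank function will also be called a rank function.

\subsection{Serre's construction}

The following lemma is the analogue of Serre's construction of vector bundles from points on a surface. It is our source of projectives, and hence of inequalities between ranks.

\begin{lem}\label{lem:serre}
Let $M$ be a finite-dimensional quotient of a nonzero projective $P$. Let $P'$ be a projective with $\mu_S(P')\geq\dim\Ext^2_A(M,S)$ for every simple $S$. Then there is an exact sequence
$$
0\to P'\to E\to P\to M\to0
$$
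in which $E$ is a nonzero projective. If $M$ is semisimple, one can take $P'=\nu P$.
\end{lem}

\begin{proof}
By \eqref{eq:ext}, the hypothesis says that $\dim\Hom_A(P'^\vee,S^*)\geq\dim\Hom_A(M^\dagger,S^*)$ for all $S$. So $P'^\vee$ maps onto the top of $M^\dagger$, and this lifts to a surjection $\xi:P'^\vee\to M^\dagger$.

Let $K$ be the kernel of $P\to M$; it is nonzero. View $\xi$ as an element of $M^\dagger\otimes_AP'=\Ext^2_A(M,P')=\Ext^1_A(K,P')$, and let $0\to P'\to E\to K\to0$ be the corresponding extension. The connecting map $P'^\vee\to\Ext^1_A(K,A)=M^\dagger$ is $\xi$, so $\Ext^1_A(E,A)=0$. Since $E$ has a resolution of length one by projectives, it is a projective.

If $M$ is semisimple, then $\dim\Ext^2_A(M,S)=\dim\Hom_A(\nu M,S)\leq\mu_S(\nu P)$.
\end{proof}

\begin{cor}\label{cor:finite}
For any rank function $\rho$, only finitely many simple modules $S$ have $\rho(S)>0$. In particular, these have finite $\nu$-orbits.
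\end{cor}

\begin{proof}
We may assume that $\rho$ is integer-valued. A direct sum $M$ of pairwise non-isomorphic simple modules is a quotient of $A$. By Lemma \ref{lem:serre}, $2\rho(A)-\rho(M)=\rho(E)>0$.
\end{proof}

Call the direct sum $X$ of the simple modules in a finite $\nu$-orbit a \emph{vertex}. In the untwisted case, a vertex is just a simple module. For vertices $X,Y$, put $d_X=\dim\End_A(X)$ and $e_{XY}=\dim\Ext^1_A(X,Y)$. By \eqref{eq:ext},
$$
e_{XY}=e_{YX},\qquad\chi(X,X)=2d_X-e_{XX},\qquad\chi(X,Y)=-e_{XY}\quad(X\neq Y).
$$
Join distinct vertices $X,Y$ by an edge, written $X\sim Y$, if $e_{XY}\neq0$. In that case
\begin{equation}\label{eq:edge}
e_{XY}\geq\max(d_X,d_Y),
\end{equation}
because $\Ext^1_A(S,Y)$ is then a nonzero $\End_A(S)$-vector space for each simple summand $S$ of $X$.

Let $G=(K_0(A)\otimes_\bZ\bQ)/(1-\nu)$. Rank functions and the functions $\mu_X$ are linear forms on $G$. Let $\cK\subseteq G$ be the set of positive rational multiples of classes of nonzero projectives. It is closed under addition, and every rank function is positive on it.

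For a finite set $\Sigma$ of vertices, an element $p\in G$ and a vector $z\in\bQ^\Sigma$, put
$$
C=(\chi(X,Y))_{X,Y\in\Sigma},\quad\tau(p)=(\mu_X(p))_{X\in\Sigma},\quad[z]=\sum z_X[X],\quad\mu_z=\sum z_X\mu_X.
$$
Thus $\tau([z])=Cz$. Inequalities between vectors are meant in every coordinate.

\begin{lem}\label{lem:move}
Let $p\in\cK$.
\begin{enumerate}
\item If $y$ is rational and $0\leq y\leq\mu_X(p)/2d_X$, then $p-y[X]\in\cK$.
\item If $z\geq0$, $\tau(p)>0$ and $\tau(p)-Cz>0$, then $p-[z]\in\cK$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $X$ have $\ell$ simple summands; each has class $[X]/\ell$ in $G$. After scaling, $p=[P]$ and $2y\ell$ is an integer. The largest semisimple quotient of $P$ built from these summands has length $\ell\mu_X(P)/d_X\geq2y\ell$. Choose such a quotient $M$ of length $2y\ell$. Lemma \ref{lem:serre} gives a nonzero projective of class $2p-2y[X]$.

(2) Subtract $[z]/n$ from $p$ a total of $n$ times, one vertex at a time. Each step has size $O(1/n)$. Each value of $\tau$ that we meet is within $O(1/n)$ of the segment from $\tau(p)$ to $\tau(p)-Cz$, and on this segment all coordinates are bounded below by a positive constant. So for large $n$ every step is allowed by (1).
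\end{proof}

For a rigid simple module, the largest step in (1) is half of the reflection induced by the corresponding tilting ideal of \cite{IR,CBK}. A full reflection need not preserve $\cK$, but the half step does.

\subsection{Positive definite sets of vertices}

Suppose that $C$ is positive definite. Its off-diagonal entries are nonpositive, so $C^{-1}$ has nonnegative entries and a positive diagonal. For a rank function $\rho$, define
$$
\rho_\Sigma:=\rho-\mu_x,\qquad\text{where }Cx=(\rho(X))_{X\in\Sigma}.
$$
Then $\rho_\Sigma(X)=0$ for all $X\in\Sigma$.

\begin{prop}\label{prop:project}
If $C$ is positive definite, then $\rho_\Sigma$ is a rank function.
\end{prop}

\begin{proof}
Treating the components of $\Sigma$ one after another, we may assume that $\Sigma$ is connected. Fix a nonzero projective $P_0$, and put
$$
\cK_0=\cK\cap\big(\bQ_{>0}[P_0]+\{[z]\mid z\in\bQ^\Sigma\}\big).
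$$
The sign of $\rho_\Sigma$ is constant on $\cK_0$. It suffices to find $p\in\cK_0$ with $\tau(p)=0$, for then $\rho_\Sigma(p)=\rho(p)>0$. We may assume that $\tau(P_0)\neq0$.

\emph{Step 1: $\tau(\cK_0)$ contains every rational vector $t>0$.} Suppose that $\mu_X(p)>0$. A small step at $X$, as in Lemma \ref{lem:move}(1), keeps this coordinate positive. It decreases no other coordinate, and makes those at the neighbors of $X$ positive. By connectedness, some $p\in\cK_0$ has $\tau(p)>0$. After scaling, $\tau(p)\geq t$. Now apply Lemma \ref{lem:move}(2) with $z=C^{-1}(\tau(p)-t)\geq0$.

\emph{Step 2: largest quotients.} Let $\mathcal S$ be the set of simple summands of the vertices in $\Sigma$. Let $\mathcal E$ be the category of finite-dimensional modules with composition factors in $\mathcal S$. Choose $N\geq1$ such that $\nu^N$ fixes every member of $\mathcal S$, and write $\widetilde Y=\bigoplus_{i=0}^{N-1}\nu^iY$.

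Let $M\in\mathcal E$ be a quotient of a projective $P$, and let $\widetilde P$ be generated by $n$ elements. The composition factors of $\widetilde M$ are those of $\bigoplus X^{z_X}$ for some $z\in\bN^\Sigma$. By \eqref{eq:ext},
$$
z^TCz=\chi(\widetilde M,\widetilde M)\leq\dim\Hom_A(\widetilde M,\widetilde M\oplus\nu\widetilde M)\leq2n\sum z_X\dim X.
$$
This bounds $z$. So $P$ has a largest quotient $M(P)$ in $\mathcal E$.

Every map from $P$ to an object of $\mathcal E$ factors through $M(P)$, so $M(P)$ is a projective object of $\mathcal E$. By \eqref{eq:ext} it is also an injective object. Suppose that $\mu_S(P)>0$ for all $S\in\mathcal S$. Then $M(P)$ has $|\mathcal S|$ pairwise non-isomorphic indecomposable summands. Being injective, they have pairwise non-isomorphic simple socles. So every member of $\mathcal S$ embeds in $M(P)$, and by \eqref{eq:ext} we get $\Ext^2_A(M(P),S)\neq0$ for all $S\in\mathcal S$.

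\emph{Step 3: a projective with $\tau=0$.} By Step 1, choose a projective with class in $\cK_0$ and with $\tau>0$. Apply $Y\mapsto\widetilde Y$ to it, and call the result $P$. Put $M=M(P)$. The numbers $\mu_S(P)$ and $s_S:=\dim\Ext^2_A(M,S)$, for $S\in\mathcal S$, are constant on $\nu$-orbits. The former are positive, and hence so are the latter, by Step 2.

By Step 1, some element of $\cK_0$ has $\tau=(\dim\Ext^2_A(M,X))_{X\in\Sigma}$. Represent a multiple of it by a projective, and apply $Y\mapsto\widetilde Y$. We get a projective $P'$ with class in $\cK_0$ and an integer $m\geq1$ such that $\mu_S(P')=ms_S$ for all $S\in\mathcal S$. Replacing $P$ by $P^m$, we may assume that $m=1$.

For $S\notin\mathcal S$ we have $\Ext^2_A(M,S)=0$, so Lemma \ref{lem:serre} applies. The projective $E$ that it provides has class $[P]+[P']-[M]\in\cK_0$. For $S\in\mathcal S$ we have $\chi(M,S)=\mu_S(P)+s_S$, and therefore
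$$
\mu_S(E)=\mu_S(P)+\mu_S(P')-\chi(M,S)=0.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:correct}}

Let $\rho$ be an integer-valued rank function. Call a vertex $X$ \emph{bad} if $\rho(X)>0$. By Corollary \ref{cor:finite}, there are finitely many bad vertices, and it suffices to find a rank function with none.

Let $\Gamma$ be a connected component of the graph of vertices that contains a bad vertex. We will find a rank function $\rho+\mu_x$, with $x$ rational and finitely supported in $\Gamma$, that has no bad vertex in $\Gamma$. It agrees with $\rho$ on all other vertices. So we can clear denominators and repeat, and the process ends after finitely many components.

\medskip
\emph{Case 1: $\chi$ is not positive definite on some finite subset of $\Gamma$.} Enlarge this subset to a finite connected set $\Sigma$ that contains all bad vertices of $\Gamma$, and put $b=(\rho(X))_{X\in\Sigma}$. It suffices to find $x\geq0$ in $\bQ^\Sigma$ with $b+Cx\leq0$. Indeed, $\rho+\mu_x$ is then a rank function, and it is at most $\rho$ on the vertices outside $\Sigma$.

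By the Perron--Frobenius theorem, the least eigenvalue $\lambda\leq0$ of $C$ is simple and has a positive eigenvector. If $\lambda<0$, a rational approximation $\delta>0$ to this eigenvector has $C\delta<0$. Take $x$ to be a large multiple of $\delta$.

If $\lambda=0$, then $\ker C$ is spanned by a rational vector $\delta>0$. Since $\tau(A)>0$, Lemma \ref{lem:move}(2) gives $[A]-n[\delta]\in\cK$ for every $n\geq0$. Applying $\rho$, we get $b\cdot\delta\leq0$. The image of $C$ is $\delta^\perp$, so there is a rational $x$ with
$$
b+Cx=\frac{b\cdot\delta}{\delta\cdot\delta}\,\delta\leq0.
$$
Adding a multiple of $\delta$ makes $x\geq0$.

\medskip
\emph{Case 2: $\chi$ is positive definite on every finite subset of $\Gamma$.} Let $\Sigma_1$ be the set of bad vertices in $\Gamma$. Define inductively
$$
\rho_n=\rho_{\Sigma_n}=\rho-\mu_{x_n},\qquad\Sigma_{n+1}=\Sigma_n\cup\{X\in\Gamma\mid\rho_n(X)>0\}.
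$$
By Proposition \ref{prop:project} and Corollary \ref{cor:finite}, each $\rho_n$ is a rank function and each $\Sigma_n$ is finite. If $\Sigma_{n+1}=\Sigma_n$ for some $n$, then $\rho_n$ is the function we want. Suppose instead that $\Sigma_\infty=\bigcup\Sigma_n$ is infinite. We derive a contradiction.

First, definiteness restricts the graph. Put $u_X=X/\sqrt{2d_X}$ in the real vector space with basis $\Gamma$. Then $\chi(u_X,u_X)\leq1$, and \eqref{eq:edge} gives $\chi(u_X,u_Y)\leq-1/2$ for $X\sim Y$. If $X$ had four neighbors $Y_i$, the vector $2u_X+\sum u_{Y_i}$ would have nonpositive square. So $\Gamma$ is locally finite. Also $e_{XY}^2<4d_Xd_Y$ for $X\sim Y$, so \eqref{eq:edge} gives
\begin{equation}\label{eq:small}
e_{XY}<4d_Y\leq4\dim Y.
\end{equation}

Next, $x_{n+1}-x_n$ is obtained by applying $C^{-1}$, for the set $\Sigma_{n+1}$, to the nonnegative vector $(\rho_n(X))_{X\in\Sigma_{n+1}}$. So the $x_n$ increase, and $x_n$ is positive on $\Sigma_n$. Since $\rho_n(A)>0$, they converge to a vector $x$ that is positive on $\Sigma_\infty$ and satisfies
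\begin{equation}\label{eq:sum}
\sum_Xx_X\dim X\leq\rho(A).
\end{equation}
For $X\in\Sigma_\infty$, passing to the limit in $\rho_n(X)=0$ gives
$$
\rho(X)=\chi(X,X)\,x_X-\sum_{Y\sim X}e_{XY}x_Y.
$$
By \eqref{eq:small}, \eqref{eq:sum} and local finiteness, the last sum is less than $1$ for all but finitely many $X$. For these $X$ the integer $\rho(X)$ is nonnegative. Using $\chi(X,X)\leq2d_X$ and \eqref{eq:edge}, we obtain
\begin{equation}\label{eq:concave}
2x_X\geq\sum_{Y\sim X}x_Y.
\end{equation}

Finally, each vertex of $\Sigma_{n+1}\setminus\Sigma_n$ has a neighbor in $\Sigma_n$, because $\rho$ and $\rho_n$ differ on it. So $\Sigma_\infty$ has finitely many components, and by K\"onig's lemma it contains an infinite path of distinct vertices. By \eqref{eq:concave}, the values of $x$ along a tail of this path form a positive concave sequence. Such a sequence is nondecreasing, which contradicts \eqref{eq:sum}. \qed

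\medskip
This finishes the proof of Theorem \ref{thm:main}.

\section{A 2-Calabi--Yau algebra that is not prime}\label{s:example}

We prove Theorem \ref{thm:example}. The model for the construction is Bavula's Jacobian algebra \cite{Bav}, which is the Weyl algebra with $\partial x$ inverted. That algebra is prime and contains one ideal of infinite matrices. We arrange for two such ideals that annihilate each other.

Let
$$
R=\bC\langle s,x,y\rangle\big/\big(s^2-1,\ sx+xs,\ sy+ys,\ yx-xy-1-s/2\big).
$$
With the idempotents $e_\pm=(1\pm s)/2$ as vertices, $R$ is a deformed preprojective algebra of the cycle with two vertices. Deformed preprojective algebras of connected non-Dynkin quivers are 2-Calabi--Yau \cite[Theorem 1.1]{CBK}, so $R$ is. Put $t=yx$, and let $A=R[t^{-1}]$ be obtained by adjoining a two-sided inverse of $t$. It is finitely presented.

We use two $R$-modules $\Delta_\pm$, with bases $x^nv_\pm$ for $n\geq0$, defined by
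$$
s\,x^nv_\pm=\pm(-1)^nx^nv_\pm,\qquad y\,x^nv_\pm=(n\pm\epsilon_n/2)\,x^{n-1}v_\pm.
$$
Here $\epsilon_n\in\{0,1\}$ is the parity of $n$. The element $t$ acts diagonally with nonzero eigenvalues. So $\Delta_\pm$ are $A$-modules, and $A\neq0$.

\begin{lem}
The algebra $A$ is 2-Calabi--Yau.
\end{lem}

\begin{proof}
For every universal localization, $A\otimes_RA=A$ and $\Tor_1^R(A,A)=0$; see \cite{BD} and \cite[Chapter 4]{Schofield}. On a finite-dimensional $R$-module $M$, taking traces in the last relation gives $\dim M=-\operatorname{tr}(s)/2$. This forces $M=0$. By \eqref{eq:tor}, applied to $R$, it follows that $\Tor_2^R$ vanishes identically.

Let $P_\bullet$ be a projective bimodule resolution of $R$ of length two. Then $A\otimes_RP_\bullet\otimes_RA$ is a projective bimodule resolution of $A$. The bimodule dual of $P_\bullet$ is homotopy equivalent to $P_\bullet[-2]$, and this is preserved by the base change.
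\end{proof}

\begin{lem}
The algebra $A$ is not prime.
\end{lem}

\begin{proof}
Put $H=xy+s/4$. The relations give $[H,x]=x$, $[H,y]=-y$ and $[H,s]=[H,t]=0$. So $A$ is the direct sum of the eigenspaces of $[H,-]$ with integer eigenvalues.

The element $f=1-xt^{-1}y$ is an idempotent that commutes with $s$ and satisfies $yf=fx=0$. Put $f_\pm=fe_\pm$. These are nonzero, since $f_\pm v_\pm=v_\pm$. Moreover $Hf_\pm=f_\pm H=\pm f_\pm/4$. So $[H,-]$ acts on $f_+Af_-$ by the scalar $1/2$, and $f_+Af_-=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:example}]
We describe the ideal $F=AfA$ and the quotient $A/F$.

The span of the elements $x^if_\pm$ is a quotient of the $R$-module $\Delta_\pm$. So it is stable under $t^{-1}$, and equals $Af_\pm$. The anti-automorphism that exchanges $x$ and $y$ and fixes $s$ shows that $f_\pm A$ is spanned by the $f_\pm y^j$. Hence $F$ is spanned by the elements $x^if_\pm y^j$. They act on $\Delta_+\oplus\Delta_-$ as nonzero multiples of distinct matrix units. Thus $F$ acts faithfully, by operators of finite rank.

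In particular $F$ contains infinitely many orthogonal idempotents. So $A$ is not noetherian and embeds in no Artinian ring. Also $F$ contains no nonzero central element of $A$, since the image of such an element would be a nonzero finite-dimensional $x$-stable subspace of $\Delta_+\oplus\Delta_-$.

In $A/F$ the element $x$ is invertible, $y=tx^{-1}$, and $t=H+1+s/4$. The algebra $\bC[H,s]=\bC[H]\times\bC[H]$ embeds in $A/F$, because its nonzero elements act on $\Delta_+$ with infinite rank. The centralizer of $H$ in $A/F$ is generated by this algebra and the inverses of its elements $x^jtx^{-j}$, for $j\in\bZ$. It is therefore a subring of $\bC(H)\times\bC(H)$, and its only idempotents are $0$, $1$ and $e_\pm$. The idempotents $e_\pm$ do not commute with $x$.

So if $z$ is a central idempotent of $A$, then $z$ or $1-z$ lies in $F$, and is zero. Thus $A$ is indecomposable.

Finally, a word of length $n$ in the generators $x^{\pm1},s,H,t^{-1}$ of $A/F$ has the form $x^jh$ with $|j|\leq n$ and $h\in\bC(H)\times\bC(H)$. The elements $h$ that occur have a common denominator, and numerators, of degree $O(n^2)$. So $A/F$ has polynomial growth. The elements of $F$ are algebraic and $1\notin F$, so a free subalgebra of $A$ meets $F$ in zero and embeds in $A/F$. Hence $A$ contains no free algebra on two generators.
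\end{proof}

\end{document}
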